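\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\vr}{\vec r}
\newcommand{\vp}{\vec p}
\newcommand{\vs}{\vec\sigma}
\newcommand{\vv}{\vec v}
\newcommand{\vz}{\vec z}
\newcommand{\vw}{\vec w}
\newcommand{\va}{\vec a}
\begin{document}

\title{Absence of Pinning for an Elastic String with Longitudinal Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a string of beads and springs driven by a uniform force through a
smooth random potential in the plane, with the beads free to move along the
string as well as across it. We prove that the longitudinal freedom removes
the depinning threshold in the continuum limit, for any anisotropy of the
springs. At every positive force, a string of sufficiently closely spaced
beads has no extended state of rest. Its displacement grows at least as a
power of time if the springs are harmonic, and {\it linearly} if they have a
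maximal length. The cause is a hydrostatic law for the tension, which has no
counterpart in transverse models. The same law bounds the velocity from below
by a quadratic function of the tilt, so that the nonlinear coefficient
measured by tilting does {\it not} vanish where a finite string depins.
\end{abstract}
\maketitle

Elastic lines driven through quenched disorder are a basic model of domain
walls, wetting fronts and flux lines. A line that moves only along the drive
is usually described by
\begin{equation}
\label{qkpz}
\partial_t y=\nu\nabla^2y+\lambda(\nabla y)^2+\eta(x,y)+F ,
\end{equation}
where $\eta$ is the pinning force and $F$ the driving force. Such a line is at
rest below a threshold $F_c$ \cite{NSTL,NF}, and for $\lambda=0$ the
inequality $F_c>0$ has been proved for several kinds of obstacles
\cite{DDS,DJS}. Renormalization and simulations also give a threshold for
directed lines that have a second, out-of-plane component \cite{EK,EKW}. The
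coefficient $\lambda$ is measured by imposing a tilt $m$ and fitting the
velocity to $v(m)=v_0+\lambda m^2$. Its behavior near $F_c$ distinguishes the
universality classes of depinning \cite{ABS,TKD,MBMW}.

Makse, Barab\'asi and Stanley (MBS) \cite{MBS} allowed the beads of a string
to move longitudinally as well, with spring constants $\nu_x$ along the string
and $\nu_y$ along the drive. From lattice simulations they concluded that for
$\varepsilon\equiv\nu_y/\nu_x>1$ the string follows (\ref{qkpz}), with a
$\lambda$ that tends to zero at $F_c$. They left open whether $\lambda$ is
zero for all $\varepsilon\le1$ or only as $\varepsilon\to0$. We know of no
rigorous result on this model, to which the no-passing rule \cite{Middleton}
does not apply. Here we show that in its continuum limit the longitudinal
motion does more than generate a nonlinear term: it eliminates the threshold.

Consider beads at $\vr_i=(x_i,y_i)\in\mathbb R^2$, $i=0,\dots,n$. The unit of
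length is the scale of the disorder, the nominal bead spacing is $h\le1$, and
$L=nh$. Bond $i$ joins beads $i-1$ and $i$, and
$\vp_i=(\vr_i-\vr_{i-1})/h$. The energy is
\begin{equation}
\label{ham}
{\cal H}=h\sum_{i=1}^nW(\vp_i)+h\sum_{i=0}^n\,[\mu(\vr_i)-Fy_i].
\end{equation}
For harmonic springs $W=\vp\cdot N\vp$ with $N={\rm diag}(\nu_x,\nu_y)$. This
is the MBS Hamiltonian, scaled so that $h\to0$ is the continuum limit. We also
treat finitely extensible springs \cite{Warner},
$W=-b^2\ln(1-\vp\cdot N\vp/b^2)$, with $b^2>\nu_x+\nu_ym^2$. The potential is
\begin{equation}
\label{pot}
\mu(\vr)=\sum_{\va\in\mathbb Z^2}\mu_{\va}\,U(\vr-\va),
\end{equation}
where the bump $U$ is $C^2$ with compact support and the amplitudes
$\mu_{\va}$ are independent and uniform on $[-\delta,\delta]$. With
$\vs_i=\nabla W(\vp_i)$ the tension, the overdamped equation of motion is
\begin{equation}
\label{eom}
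\vv_i\equiv\frac{d\vr_i}{dt}
=\frac{\vs_{i+1}-\vs_i}{h}+F\hat y-\nabla\mu(\vr_i).
\end{equation}
Unless stated otherwise the ends are free, so $\vs$ and $\vp$ are zero for
$i=0$ and $i=n+1$. Brackets denote averages over beads,
$Y(t)=\langle y_i(t)-y_i(0)\rangle$ is the mean displacement, and $c,C$ are
positive constants that do not depend on $h$, $L$ or $t$. We prove three
statements.

{\bf (a)} For every $F>0$ and all $\nu_x,\nu_y>0$ there is an $h_0>0$ such
that, for each $h\le h_0$, the following holds with probability one. The
infinite string has no state of rest with finite elastic energy per bead and
$x_i/(ih)\to1$ as $i\to\pm\infty$. A string started from $\vr_i=(ih,mih)$
satisfies
\begin{equation}
\label{resa}
\big\langle(1+|\vp_i|+|\vp_{i+1}|)\,|\vv_i|\big\rangle\ge c,
\qquad Y(t)\ge ct^{1/3}-C
\end{equation}
for all large $L$ and all $t\le cL$. In contrast, there are media of the form
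(\ref{pot}) that pin the string, uniformly in small $h$, when the $x_i$ are
held fixed.

{\bf (b)} For finitely extensible springs, under the same conditions, the
motion is ballistic:
\begin{equation}
\label{resb}
Y(t)\ge ct-C .
\end{equation}
For $F\le1/2$, both $h_0$ and this velocity bound are at least
$\exp(-F^{-\alpha})$, with $\alpha$ independent of $F$.

{\bf (c)} Impose helical boundary conditions
$\vr_{i+n}=\vr_i+(L,mL)$, in any potential with this period that is bounded,
with its first two derivatives, by $g$. For every $F>0$ the velocity
$v(m)=\liminf_{t\to\infty}Y(t)/t$ obeys
\begin{equation}
\label{resc}
v(m)\ge \frac{Fm^2}{P}-C_Ph .
\end{equation}
Here $P=b^2/\nu_0$ for finitely extensible springs and
$P=1+m^2+(gL/8\nu_0)^2$ for harmonic ones, with $\nu_0=\min(\nu_x,\nu_y)$.
The constant $C_P$ depends on $L$ only through $P$.

All three rest on one identity, which we derive first. Inverting the force law
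gives
\[
\vp=\vec G(\vs)=\frac{N^{-1}\vs}{1+\sqrt{1+\vs\cdot N^{-1}\vs/b^2}}
=\nabla K(\vs),
\]
where $K$ is the Legendre transform of $W$, and $b=\infty$ for harmonic
springs. Put $u(T)=T$ for harmonic springs and $u(T)=\min(T,1)$ otherwise.
There is a constant $A\ge1$ such that
\begin{equation}
\label{G}
\frac{u(|\vs|)}{A}\le|\vec G|\le Au(|\vs|),\qquad
\|\nabla\vec G\|\le A\frac{u(|\vs|)}{|\vs|}\le A,\qquad
0\le K\le A|\vs|^2 .
\end{equation}
For the potential (\ref{pot}) let
$g=\delta\sup_{\vr}\sum_{\va}(|U|+|\nabla U|+\|\nabla^2U\|)(\vr-\va)$.
Define the {\it level}
\[
Z_i=K(\vs_i)+Fy_i-\mu(\vr_i).
\]
Expanding $K$ about $\vs_{i+1}$ and $\mu$ about $\vr_i$, and using
(\ref{eom}), we obtain
\begin{equation}
\label{level}
Z_{i+1}-Z_i=h\,\vp_{i+1}\cdot\vv_i
+O\!\left(h^2\,[1+|\vp_{i+1}|^2+|\vv_i|^2]\right).
\end{equation}
For a continuous string at rest $Z$ is constant. This is the classical first
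integral of a hanging chain: the tension grows with the depth below a fixed
height.

The idea behind (a) is now simple. The slack parts of a resting string are
confined to a horizontal strip, and every strip contains wide patches of weak
disorder. To span such a patch the string must arch and become taut. A taut
string is too straight for the disorder to hold, so it keeps descending and
its tension grows without bound. Rare weak regions play a related role in
Coppersmith's argument for phase slips in charge-density waves
\cite{Coppersmith}.

{\bf (a)} For any configuration, define $\vv_i$ by the right side of
(\ref{eom}), and give bead $i$ the {\it cost}
\[
q_i=h\,(1+|\vp_i|+|\vp_{i+1}|)\,|\vv_i|+h^2 .
\]
A {\it piece} of the string is a set of consecutive beads with the bonds
between them. Its cost is the sum of its $q_i$. Let
$X=\max x_i-\min x_i$. We prove that for each small $h$, with probability one,
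there is an $X_0$ such that
\begin{equation}
\label{key}
\sum_{i=0}^nq_i\ge cX
\end{equation}
for {\it every} configuration, of any number of beads, that has $X\ge X_0$ and
a bead within distance $X^2$ of the origin. Because (\ref{key}) covers all
configurations at once, no comparison principle is needed.

We choose a large integer $k_0$, then a large integer $k_1$, and finally $h$
small. In Steps 1--5, constants without a subscript do not depend on $k_0$ or
$k_1$.

{\it Step 1: the disorder rarely holds a straight piece.} Let
$\kappa=[16A^2(2F+g)]^{-1}$. For $k\ge k_0$ write $T=2^k$, $u=u(T)$ and
$J=\lceil\kappa T/h\rceil$, so that $\kappa T\le Jh\le2\kappa T$. A
{\it $k$-run} is a sequence $\vz_0,\dots,\vz_J$ whose steps
$\vp_j=(\vz_j-\vz_{j-1})/h$ satisfy
\begin{equation}
\label{run}
\frac uA\le|\vp_1|\le2Au,\qquad
\sum_{j=1}^{J-1}|\vp_{j+1}-\vp_j|\le\frac u{4A}.
\end{equation}
Its length is at most $CT^2$. It is a {\it $k$-ridge}, starting at $\vz_0$, if
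$|\sum_{j=1}^J\nabla\mu(\vz_j)|>FJ/8$. We claim that
\begin{equation}
\label{ridge}
{\rm Prob}\{\mbox{a $k$-ridge starts in a given unit square}\}\le e^{-c2^k}
\end{equation}
for any independent amplitudes of mean zero that are bounded by $\delta$. The
proof counts discretized paths, in the spirit of Ref.~\cite{CDL}.

Put $d=F/32g$, $\tau=(d\kappa T/u)^{1/2}$ and $l=\lfloor\tau/h\rfloor$. Since
$\tau\ge(d\kappa)^{1/2}$, for small $h$ we have $\tau/2\le lh\le\tau$, and
also $l^2hu\le dJ$. Cut a run into $B=\lceil J/l\rceil$ blocks of $l$ steps,
completing the last block by repeating $\vp_J$. Round the endpoints of the
blocks to $d\mathbb Z^2$ and interpolate linearly, obtaining points $\vz_j'$.
Within a block, $|\vz_j-\vz_j'|$ is at most $d$ plus $lh$ times the variation
of $\vp$ in that block. Hence
\[
\sum_{j=1}^J|\vz_j-\vz_j'|\le dJ+l^2hu\le2dJ ,
\]
and for a ridge $|\sum_j\nabla\mu(\vz_j')|>FJ/16$.

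The norms of the second differences of the block endpoints sum to at most
$lhu\le dB$ before rounding, and to at most $5dB$ afterwards. The first
difference of the first two endpoints is at most $CdB$. The number of
sequences $\vz_j'$ that can arise is therefore at most
$Cd^{-2}e^{CB}\le Cd^{-2}e^{CJh/\tau}$.

Rounding changes each $\vp_j$ by at most $2d/lh$. This is below $u/4A$ when
$k_0$ is large, because $lhu\ge(d\kappa T)^{1/2}/2$. So each step of $\vz'$
advances at least $hu/2A$ in the direction of $\vp_1$, and a bump contains at
most $C(1+1/hu)$ of its points. In $\sum_j\nabla\mu(\vz_j')$ the coefficients
of the $\mu_{\va}$ thus have squared norms summing to at most $CJ(1+1/hu)$.
Hoeffding's inequality \cite{Hoeffding} and a union bound show that the
probability in (\ref{ridge}) is at most
\[
Cd^{-2}\exp\left(\frac{CJh}{\tau}-\frac{cF^2Jh}{h+1/u}\right).
\]
The ratio $(h+1/u)/\tau\le h(d\kappa)^{-1/2}+(d\kappa T)^{-1/2}$ is as small
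as we wish for small $h$ and large $k_0$. As $h+1/u\le2$ and $Jh\ge\kappa T$,
this proves (\ref{ridge}).

{\it Step 2: a taut string must move.} Let $\vw$ be a point on a bond whose
tension has magnitude $T_0\ge2^{k_0+2}$. Suppose that, for every $k$ with
$2^k>T_0/4$, no $k$-ridge starts within distance $8^k$ of $\vw$. We claim that
the bond lies in a piece whose cost is at least $c(1+\ell)$, where $\ell$ is
the length of that piece.

Call the bond $i_0$. Reversing the labels changes the sign of $\vs$ and
preserves (\ref{eom}) and the costs, so we may assume
$\vs_{i_0}\cdot\hat y\le0$. For $i\ge i_0$ put $s=(i-i_0)h$ and
$\rho=\max(T_0,Fs)$. The vector $\vs_{i_0}-Fs\hat y$ then has magnitude
between $\rho$ and $2\rho$. We follow the string in stages, and show that each
stage begins at a bond $i$ with
\begin{equation}
\label{dive}
|\vs_i-\vs_{i_0}+Fs\hat y|\le Fs/4 .
\end{equation}
This holds for the first stage, $i=i_0$. Given (\ref{dive}), choose $T=2^k$
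with $T\le|\vs_i|<2T$. Then $3\rho/8<T\le9\rho/4$, and in particular
$2^k>T_0/4$. The stage consists of the beads $i,\dots,i+J-1$. We {\it stop} at
the first bead, if any, at which the running sum of $h|\vv_j|$ within the
stage exceeds $FJh/8$.

Before a stop, (\ref{eom}) bounds the variation of the tension in the stage by
$(2F+g)Jh\le T/8A^2$. Its magnitude therefore stays above $T/2$. By (\ref{G}),
$|\vp_j|\ge u/2A$ and the variation of $\vp_j$ is at most $u/4A$. All bonds
passed since $i_0$ have tension at most $CT$, and $s\le CT$. The length covered
so far is thus at most $CTu$, which is less than $8^k$.

If there is no stop, the stage cannot reach the end of the string, where the
tension is zero. The points $\vr_{i-1},\dots,\vr_{i+J-1}$ then form a $k$-run,
which by assumption is not a ridge. The velocities and the disorder each
contribute at most $FJh/8$ to the change of tension, so (\ref{dive}) holds at
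the start of the next stage. The string is finite, so a stop eventually
occurs. The stage containing it costs at least $(u/2A)F\kappa T/8=cTu$, which
proves the claim.

{\it Step 3: holes and good cells.} Call $\vz\in\mathbb Z^2$ a {\it hole} if
\begin{itemize}
\item[(i)] $|\mu_{\va}|\le\delta F/8g$ for every bump that meets the disk of
radius $8^{k_0}$ about $\vz$, so that $|\nabla\mu|\le F/8$ in this disk;
\item[(ii)] for $k_0\le k<k_1$, no $k$-ridge starts within distance
$2\cdot8^k$ of $\vz$.
\end{itemize}
Condition (i) has a probability $\pi_0>0$. Given (i), the amplitudes are still
independent with mean zero. By (\ref{ridge}), condition (ii) then fails with
probability at most $\sum_{k\ge k_0}C\,64^ke^{-c2^k}\le1/2$. A site is
therefore a hole with probability at least $\pi_0/2$, whatever $k_1$ and $h$
are. This event involves only amplitudes at distance less than $8^{k_1}/2$.

For each $k\ge k_1$, tile the plane by the squares of the grid
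$16^k\mathbb Z^2$, called {\it $k$-boxes}. The $k_1$-boxes are {\it cells},
and their side is $R=16^{k_1}$. A $k$-box is {\it bad} if a $k$-ridge starts
within distance $3\cdot16^k$ of it. A cell is also bad if some horizontal row
of $R/4$ consecutive sites, all within $2R$ of the cell, contains no hole.
There are at most $CR^2$ such rows, and each contains $2^{k_1}/4$ sites that
are holes independently. For large $k_1$ it follows that
\begin{equation}
\label{bad}
{\rm Prob}\{\mbox{a given $k$-box is bad}\}\le e^{-c_02^k},\qquad k\ge k_1,
\end{equation}
with $c_0=c\pi_0$. The state of a $k$-box involves only amplitudes within
$4\cdot16^k$ of it, so boxes whose two indices agree modulo 10 are
independent. A cell is {\it good} if it lies in no bad box.

{\it Step 4: a good cell has a cost.} Let $X\ge4R$, and let $\vw_0$ be a point
of the string in a good cell. We claim that $\vw_0$ lies in a piece for which
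\begin{equation}
\label{cells}
\mbox{(number of cells met)}\le C_1\times\mbox{(cost)} .
\end{equation}
A piece of length $\ell$ meets at most $4(1+\ell/R)$ cells. Hence the pieces
of Step 2 satisfy (\ref{cells}), even if 25 more cells are added to them.

Put $T_1=2^{k_1+2}$ and take $h\le1/AT_1$, so that bonds with tension below
$T_1$ have length at most one. Since the cell is good, Step 2 applies at any
point within $2R$ of it that lies on a bond with tension at least $T_1$. If
$\vw_0$ is such a point we are done.

Otherwise let $\vw_0$ lie on bond $i_0$, with the labels ordered so that some
later bead is at horizontal distance at least $R$ from $\vr_{i_0}$. Let
$j\ge i_0$ be the first bead at which one of the following occurs:
\[
\mbox{(A)}\ \sum_{i=i_0}^jq_i\ge c_1,\qquad
\mbox{(B)}\ |\vs_{j+1}|\ge T_1,\qquad
\mbox{(C)}\ |x_j-x_{i_0}|\ge R .
\]
If $c_1\le1$, then (\ref{level}) gives $|Z_{i+1}-Z_i|\le CT_1^2q_i$ for
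$i_0\le i<j$. We fix $c_1\le1$ so small that $Z$ changes by at most one
between $i_0$ and $j$. By (\ref{G}) there is then an integer $y_*$ with
\begin{equation}
\label{strip}
|y_i-y_*|\le C(1+|\vs_i|^2),\qquad i_0\le i\le j .
\end{equation}
As $CT_1^2\ll R$, the piece from $i_0-1$ to $j$ stays within $2R$ of $\vw_0$
and meets at most 25 cells. In case (A) it satisfies (\ref{cells}). In case
(B) we join to it the piece given by Step 2 at $\vw=\vr_j$.

In case (C) the string has crossed a horizontal interval of length $R$. Since
the cell is good, there is a hole $\vz=(x_*,y_*)$ with $x_*$ in the middle
half of this interval. Choose a bead $i$ between $i_0$ and $j$ with
$|x_i-x_*|\le1$, and put $T_*=2^{k_0+2}$. We look for a point $\vw$ on a bond
of tension $T_0\ge T_*$ such that
\begin{equation}
\label{near}
|\vw-\vz|\le CT_0^2 .
\end{equation}
If $|\vs_i|\ge T_*$, then $\vw=\vr_i$ will do, by (\ref{strip}). If not,
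$\vr_i$ is within $CT_*^2$ of $\vz$. Follow the beads $i'\ge i$ as long as
$|\vs_{i'}|<T_*$ and $(i'-i)h\le4T_*/F$. They stay within $CT_*^2$ of $\vz$,
so they lie in the disk of (i) and precede bead $j$. For these beads
$|\nabla\mu|\le F/8$ and $\sum h|\vv_{i'}|<1$, whence
\[
(\vs_{i'+1}-\vs_i)\cdot\hat y\le1-\tfrac78F\,(i'+1-i)h .
\]
The last of them therefore has $|\vs_{i'+1}|\ge T_*$, whichever of the two
conditions ends the sequence. We take $\vw=\vr_{i'}$.

For $2^k>T_0/4$ we have $k>k_0$, and (\ref{near}) gives $|\vw-\vz|\le8^k$. The
hypothesis of Step 2 thus holds at $\vw$: by (ii) for $k<k_1$, and because the
cell is good for $k\ge k_1$. We conclude as in case (B).

{\it Step 5: the string meets many good cells.} This is a Peierls argument.
Let ${\cal A}$ consist of the cells met by the string together with all cells
that are not good. Allowing diagonal steps, take a shortest path in
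${\cal A}$ from the cell of the bead near the origin to the cell of a bead at
horizontal distance at least $X/2$ from it. Keep its first
$M=\lfloor X/4R\rfloor$ cells. They lie within distance $C_2M^2$ of the
origin. Being a shortest path, it has at most $16^k/R$ cells in any bad
$k$-box, since the whole box belongs to ${\cal A}$.

For $2^k\ge(\ln M)^2$, the probability that any bad $k$-box meets this region
is at most $C_3M^4e^{-c_02^k}$. For smaller $k$, the path is contained in a
connected set of $M_k=4\lceil MR/16^k\rceil$ $k$-boxes, and
$M_k\ge M/(\ln M)^8$. At most $C_3M^4e^{CM_k}$ such sets meet the region. By
(\ref{bad}) and independence modulo 10, a given set contains
$2^{-k/2}M_k$ or more bad boxes with probability at most
$2^{M_k}\exp(-c_02^{k/2}M_k/100)$. For large $k_1$, the probability that any
of the sets does so is at most $C_3M^4e^{-M_k}$.

Both bounds are summable over $k$ and $M$, and the events do not refer to the
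string. By the Borel--Cantelli lemma, for all large $M$ the number of cells of
the path that are not good is at most
\[
\sum_{k\ge k_1}2^{-k/2}\,\frac{8MR}{16^k}\,\frac{16^k}{R}\le\frac M2 .
\]
The remaining cells are good and are met by the string. Mark one point of the
string in each of them, and take the pieces of Step 4. A minimal subfamily
covering the marked points uses each bead at most twice, because among three
intervals with a common point one lies in the union of the others. So
(\ref{cells}) gives $M/2\le2C_1\sum_iq_i$, which is (\ref{key}).

{\it Consequences.} Suppose an infinite string as in (a) were at rest. Since
its energy per bead is finite, it has bonds of bounded tension arbitrarily far
out on both sides. Cut it at two of them. In the resulting free string only
the end beads move, and the total cost is at most a constant plus $hL$. As
$X\ge(1-o(1))L$, this contradicts (\ref{key}) when $h$ is small.

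For the moving string let $E$ be the elastic energy per bead, and let
$\Phi(t)=\int_0^t\langle|\vv_i|^2\rangle\,dt'$. Equation (\ref{eom}) is the
gradient flow of (\ref{ham}), so
\begin{equation}
\label{energy}
E(t)+\Phi(t)=FY(t)+O(1).
\end{equation}
The spring forces sum to zero, so $|dY/dt|\le F+g$ and $\Phi\le C(1+t)$. The
mean square displacement is at most $t\Phi\le Ct(1+t)$. For $t\le cL$ and
large $L$, some bead in the first eighth of the string and some bead in the
last eighth have therefore moved by less than $L/8$. Hence $X\ge L/2$ and
(\ref{key}) applies. Dividing it by $(n+1)h$, and taking $h_0$ small enough to
absorb the term $h^2$ in $q_i$, gives the first inequality of (\ref{resa}).

Since $W\ge\nu_0|\vp|^2$, the Cauchy--Schwarz inequality now yields
$\langle|\vv_i|^2\rangle\ge c/(1+E)$. Up to time $t$ we have
$|Y|\le(t\Phi(t))^{1/2}$, which bounds $E$ through (\ref{energy}). Thus
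\[
\Phi(t)\,\big[1+(t\Phi(t))^{1/2}\big]\ge ct .
\]
So $\Phi\ge ct^{1/3}$ for $t\ge1$, and (\ref{energy}) completes the proof of
(\ref{resa}). Bounding $E$ and $\Phi$ by the running maximum of $Y$ gives in
the same way $\max_{t'\le t}Y(t')\ge ct^{1/2}-C$.

{\it Frozen longitudinal coordinates.} To see that the effect is due to the
longitudinal freedom, we adapt the barrier of Dirr, Dondl and Scheutzow
\cite{DDS}. Let $U=\chi(x)\psi(y)$. Here $\chi\ge0$ is supported in
$|x|\le1/100$ and equals one for $|x|\le1/200$, while $\psi$ is supported in
$|y|<1/2$ and has $\psi'\ge1$ for $|y|\le1/4$.

If the sites of $\mathbb Z^2$ are open independently with probability above
$15/16$, there is almost surely a positive integer function, with increments
at most one, whose graph is open \cite{Lip}. Apply this to vertical blocks of
ten sites, calling a block open if it contains an amplitude
$\mu_{\va}\ge\delta/2$. We obtain such amplitudes at sites $(k,j_k)$,
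$k\in\mathbb Z$, with $j_k\ge1$ and $|j_{k+1}-j_k|\le19$. Join these sites by
arcs of second derivative $-1$, and round the corners within $|x-k|\le1/400$.

On this curve the vertical pinning force is never positive, and it is at most
$-\delta/2$ for $|x-k|\le1/200$. For harmonic springs with $x_i=ih$ fixed, the
total vertical force is then nowhere positive if $F\le2\nu_y$, $h\le1/400$ and
$\delta/\nu_y$ is large. By the no-passing rule, an infinite string started at
$y=0$ stays below the curve forever. Result (a) shows that the same medium
cannot pin the string once the $x_i$ are released, for any finite $\nu_x$ and
$h\le h_0$.

{\bf (b)} For finitely extensible springs $|\vp_i|^2\le b^2/\nu_0$. The first
inequality of (\ref{resa}) then gives $\langle|\vv_i|^2\rangle\ge c$ at all
times $t\le cL$, and (\ref{resb}) follows from (\ref{energy}).

For $F\le1/2$, the constants without subscripts in Steps 1--4 are bounded
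above and below by powers of $F$. We may therefore take
$2^{k_0}\le F^{-\alpha}$, which gives $\pi_0\ge\exp(-F^{-\alpha})$; here
$\alpha$ increases from one bound to the next. The conditions on $k_1$ are
then met with $2^{k_1}\le\exp(F^{-\alpha})$. The quantities $R$, $C_1$ and
$1/h_0$ are at most fixed powers of this bound, which proves the last
assertion of (b). In particular, for either kind of spring, a weak force can
leave the string pinned only if $F<[\ln(1/h)]^{-1/\alpha}$.

{\bf (c)} With helical boundary conditions $Z_{i+n}-Z_i=FmL$. Summing
(\ref{level}) over a period gives the sum rule
\begin{equation}
\label{sumrule}
Fm=\langle\vp_{i+1}\cdot\vv_i\rangle
+O\!\left(h\,\langle1+|\vp_i|^2+|\vv_i|^2\rangle\right).
\end{equation}
In the continuum limit, the disorder cannot balance the component of the drive
along the string.

Let $\bar D$ and $\bar P$ be the averages of $\langle|\vv_i|^2\rangle$ and
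$\langle|\vp_i|^2\rangle$ over $[0,t]$. We first check that
$\limsup\bar P\le P$. This is immediate for finitely extensible springs. For
harmonic ones put $\vp_i^{\,\prime}=(\vp_{i+1}-\vp_i)/h$. Summation by parts
gives
\[
\frac12\frac d{dt}\langle|\vp_i|^2\rangle
=-\langle\vp_i^{\,\prime}\cdot\vv_i\rangle
\le-\nu_0\langle|\vp_i^{\,\prime}|^2\rangle+\frac{g^2}{4\nu_0}.
\]
The long-time average of $\langle|\vp_i^{\,\prime}|^2\rangle$ is therefore at
most $g^2/4\nu_0^2$. Since $\langle\vp_i\rangle=(1,m)$, the Poincar\'e
inequality on the ring,
$\langle|\vp_i-\langle\vp\rangle|^2\rangle\le
(L^2/16)\langle|\vp_i^{\,\prime}|^2\rangle$, gives the stated $P$.

By (\ref{energy}), $\bar D\le FY(t)/t+o(1)\le C$ for large $t$. Averaging
(\ref{sumrule}) over time gives
\[
F|m|\le(\bar D\bar P)^{1/2}+Ch\,(1+\bar D+\bar P),
\]
and (\ref{resc}) follows. The bound has the form of the biased-reptation law
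for a polymer confined to a tube \cite{LDZ,Viovy}. Here no tube is assumed,
and reptation appears as the slowest possible motion.

Now take any force at which the untilted ring is at rest, up to its
finite-size threshold. Then $[v(m)-v(0)]/m^2\ge F/P$ in the limit $h\to0$. The
fitted $\lambda$ is thus positive for every $\varepsilon>0$. It also stays
away from zero as $\nu_x\to\infty$ at fixed $\nu_y$, because a uniform
sideways shift costs no elastic energy. At these forces, neither of the two
alternatives of MBS holds in the continuum limit. For finitely extensible
springs the bound is uniform in $L$. For harmonic springs $P$ grows with $L$,
so we do not exclude that $\lambda\to0$ as $L\to\infty$.

The systems to which these results may apply are those in which the drive and
the disorder act on material points that can slide along the line, such as
charged polymers or chains of colloids on a rough substrate. The arches of
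Step 2 resemble the loops that leak out of the tube in gel electrophoresis
\cite{Viovy}. Directed lines \cite{EK,EKW} are different: their disorder
depends explicitly on the coordinate along the line, so (\ref{level}) fails.
The lattice automaton simulated by MBS is not covered either. There the bead
spacing equals the scale of the disorder, and discreteness can supply a
threshold. Since our mechanism uses rare holes, a short string can also show
an apparent threshold even when $h$ is small.

In summary, a planar elastic string with longitudinal fluctuations has no
depinning threshold in the continuum limit, whatever the anisotropy of its
springs. A transverse equation with a positive threshold, such as
(\ref{qkpz}), cannot describe it at small forces. Any threshold that remains
is an effect of finite size or of the discreteness of the beads. We have
proved ballistic motion for finitely extensible springs, and a power-law lower
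bound on the displacement for harmonic ones. Whether the harmonic string also
moves ballistically remains open.

\end{document}
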